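# A short proof of the phase diagram of the one-dimensional non-directed polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Huang, Torri and Wei determined the phase diagram of a simple random walk on $\mathbb Z$ that collects a weight $\beta\omega_x-h$ at each site of its range. Their proof goes region by region. We give a short proof that treats folding and stretching together. By deleting one loop of the walk, we show that covering an interval and staying inside it are independent up to a power of the length $N$. In every environment, the log-partition function is therefore within $O(\log N)$ of an explicit maximum over two integers, and one compactness argument gives all the non-degenerate phases. It also covers boundary lines for which the limits had been stated without proof.

## 1 Introduction

This note concerns the non-directed polymer of Huang [10], a disordered variant of the range-penalized walk of Donsker and Varadhan [5]. In dimension one, its leading-order behavior was found by Berger, Huang, Torri and Wei [1]. Starting from their theorem, Bouchot [2, 3] obtained finer results in the folded phase. Our aim is to prove the main results of [1] more simply, from textbook facts only.

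### 1.1 The model

Under $\mathbf P$, let $S$ be the simple random walk on $\mathbb Z$ started at $0$. Its range at time $N$ is the integer interval $\mathcal R_N=[M_N^-,M_N^+]$, and we put $\mathbf M_N=(-M_N^-,M_N^+)$. Given an i.i.d. field $(\omega_x)_{x\in\mathbb Z}$ with law $\mathbb P$, and parameters $\beta\ge0$ and $h\in\mathbb R$, the polymer measure is
$$
\frac{d\mathbf P_N^\omega}{d\mathbf P}=\frac1{Z_N^\omega}\exp\Big(\sum_{x\in\mathcal R_N}(\beta\omega_x-h)\Big),
$$
where $Z_N^\omega$ is the normalizing constant. For $z=(u,v)\in\mathbb R_+^2$ we write
$$
|z|=u+v,\qquad \ell(z)=u+v+u\wedge v .
$$
Thus $\ell(z)$ is the length of a shortest route from $0$ through $-u$ and $v$.

### 1.2 Setting

We keep the hypothesis of [1].

**Assumption 1.** Either $\alpha=2$ and $\mathbb E[\omega_0^2]=1$, or $\alpha\in(0,1)\cup(1,2)$ and, as $t\to\infty$,
$$
t^\alpha\,\mathbb P(\omega_0>t)\to p>0,\qquad t^\alpha\,\mathbb P(\omega_0<-t)\to q=1-p .
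$$
If $\alpha>1$, then $\mathbb E[\omega_0]=0$.

Let $\Sigma_j^+=\omega_0+\dots+\omega_j$ and $\Sigma_j^-=\omega_{-1}+\dots+\omega_{-j}$. As $n\to\infty$,
$$
n^{-1/\alpha}\Sigma^+_{\lfloor n\,\cdot\rfloor}\to X^{(1)},\qquad n^{-1/\alpha}\Sigma^-_{\lfloor n\,\cdot\rfloor}\to X^{(2)} \tag{1.1}
$$
in law for the Skorokhod topology. The limits are independent copies of a strictly $\alpha$-stable Lévy process $X$, which is a Brownian motion if $\alpha=2$.

A *coupling at scale $N^\xi$* is a probability $\hat{\mathbb P}$ carrying $X^{(1)}$, $X^{(2)}$ and a copy of $\omega$ for each $N$, such that (1.1) holds almost surely with $n=N^\xi$. Such couplings exist by Skorokhod's representation theorem, and everything below holds for each of them. (In [1] the coupling is displayed for $\xi=1$ and used at the scale $N^\xi$ of the range.)

### 1.3 A first result: fixed parameters

**Theorem 1.1** ([1, Theorem 1.1]). *Let $\varepsilon>0$.*

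1. *Suppose that $\alpha\in(1,2]$.*

   (a) *If $\beta\ge0$ and $h>0$, then $\mathbb P$-a.s.*
   $$
   N^{-1/3}\log Z_N^\omega\to-\tfrac32(\pi h)^{2/3},\qquad \mathbf P_N^\omega\big(\big|N^{-1/3}(M_N^+-M_N^-)-\pi^{2/3}h^{-1/3}\big|>\varepsilon\big)\to0 .
   $$

   (b) *If $\beta>0$ and $h=0$, let $\xi=\frac{\alpha}{2\alpha-1}$ and $Y(u,v)=\beta(X^{(2)}_u+X^{(1)}_v)-\frac12\ell(u,v)^2$. Almost surely, $Y$ attains its supremum $\mathcal W\in(0,\infty)$ at a unique point $(\mathcal U,\mathcal V)\in\mathbb R_+^2$. Under a coupling at scale $N^\xi$, in $\hat{\mathbb P}$-probability,*
   $$
   N^{-\xi/\alpha}\log Z_N^\omega\to\mathcal W,\qquad \mathbf P_N^\omega\big(\|N^{-\xi}\mathbf M_N-(\mathcal U,\mathcal V)\|>\varepsilon\big)\to0 .
   $$

   (c) *If $\beta\ge0$ and $h<0$, then $\mathbb P$-a.s. $\mathbf P_N^\omega\big(\big|\,|S_N|/N-\tanh|h|\,\big|>\varepsilon\big)\to0$.*

2. *Suppose that $\alpha\in(0,1)$, $\beta>0$ and $h\in\mathbb R$. The conclusions of (b) hold with $\xi=1$ and with $Y(u,v)=\beta(X^{(2)}_u+X^{(1)}_v)$ restricted to $\{\ell\le1\}$. Both convergences hold $\hat{\mathbb P}$-a.s.*

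### 1.4 Size-dependent parameters

The whole phase diagram requires little more work than Theorem 1.1. From now on we take
$$
\beta=\beta_N=\hat\beta N^{-\gamma},\qquad h=h_N=\hat hN^{-\zeta},
$$
with $\hat\beta>0$, $\hat h\ne0$ and $\gamma,\zeta\in(-\infty,+\infty]$. An infinite exponent means that the parameter is zero.

## 2 Competing exponents: presentation of the phase diagram

For a range of size $N^s$, the disorder, the field and the entropy have the exponents
$$
d(s)=s/\alpha-\gamma,\qquad r(s)=s-\zeta,\qquad |2s-1|,
$$
as explained in [1, Section 2]. The terms that oppose a large range have the exponent
$$
c(s)=(2s-1)\vee r(s)\ \text{ if }\hat h>0,\qquad c(s)=2s-1\ \text{ if }\hat h<0 .
$$

**Definition 2.1.** For $\xi\in(0,1]$ let $\chi=\max\{d(\xi),r(\xi),|2\xi-1|\}$. We call $\xi$ *admissible* if $\xi=1$, or if $c(\xi)=\chi>0$ and $d<c$ on $(\xi,1]$.

Only the terms with exponent $\chi$ survive in the limit. For $t\in[0,1]$ let
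$$
\kappa(t)=\tfrac{1+t}2\log(1+t)+\tfrac{1-t}2\log(1-t)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)},
$$
so that $t^2/2\le\kappa(t)\le t^2$. If $\xi<1$, put $\Delta=\mathbb R_+^2$ and $\kappa_\xi(t)=t^2/2$. If $\xi=1$, put $\Delta=\{\ell\le1\}$ and $\kappa_1=\kappa$. Define $b=\hat\beta\,\mathbf 1_{\{d(\xi)=\chi\}}$ and
$$
f(z)=\mathbf 1_{\{r(\xi)=\chi\}}\,\hat h|z|+\mathbf 1_{\{2\xi-1=\chi\}}\,\kappa_\xi(\ell(z))+\mathbf 1_{\{1-2\xi=\chi\}}\,\frac{\pi^2}{2|z|^2}. \tag{2.1}
$$
With the convention $0\cdot\infty=0$, the function $f:\Delta\to(-\infty,+\infty]$ is continuous.

To list the regions of [1], set
$$
\gamma_0=\frac{1-\alpha}\alpha,\quad \gamma_1=\frac{(2\alpha+1)\zeta+1-\alpha}{3\alpha},\quad \gamma_2=\frac{(2\alpha-1)\zeta+1-\alpha}{\alpha},\quad \gamma_3=\zeta+\gamma_0 .
$$
Let $\gamma_*$ be $\gamma_1$ if $\alpha>1$, $\gamma_2\wedge\gamma_3$ if $\frac12\le\alpha<1$, and $\gamma_0\wedge\gamma_3$ if $\alpha<\frac12$.

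| Region | Conditions | $\xi$ | $\chi$ | $b$ | $f(u,v)$ |
|---|---|---|---|---|---|
| $R_2$ | $\alpha>\frac12$, $\gamma_0<\gamma<\gamma_2\wedge\frac1{2\alpha}$ | $\frac{\alpha(1-\gamma)}{2\alpha-1}$ | $2\xi-1$ | $\hat\beta$ | $\frac12\ell^2$ |
| $R_3$ | $\gamma<\gamma_0\wedge\gamma_3$ | $1$ | $\frac1\alpha-\gamma$ | $\hat\beta$ | $0$ |
| $R_4$ | $\hat h>0$, $\alpha>1$, $\gamma_2\vee\gamma_3<\gamma<\gamma_1\wedge\zeta$ | $\frac{\alpha(\zeta-\gamma)}{\alpha-1}$ | $\xi-\zeta$ | $\hat\beta$ | $\hat h(u+v)$ |
| $R_5$ | $\hat h>0$, $-1<\zeta<\frac12$, $\gamma>\gamma_*$ | $\frac{1+\zeta}3$ | $\xi-\zeta$ | $0$ | $\hat h(u+v)+\frac{\pi^2}{2(u+v)^2}$ |
| $\tilde R_4$ | $\hat h<0$, $0<\zeta<\frac12$, $\gamma>\gamma_0\vee\gamma_2$ | $1-\zeta$ | $\xi-\zeta$ | $0$ | $\hat h(u+v)+\frac12\ell^2$ |
| $\tilde R_{4,5}$ | $\hat h<0$, $\zeta=0$, $\gamma>\gamma_0$ | $1$ | $1$ | $0$ | $\hat h(u+v)+\kappa(\ell)$ |
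| $\tilde R_5$ | $\hat h<0$, $\zeta<0$, $\gamma>\gamma_3$ | $1$ | $1-\zeta$ | $0$ | $\hat h(u+v)$ |

There are also two degenerate regions:
$$
R_1=\{\zeta>\tfrac12,\ \gamma>\gamma_0\vee\tfrac1{2\alpha}\},\qquad R_6=\{\hat h>0,\ \zeta<-1,\ \gamma>\zeta\vee\gamma_3\}.
$$

Let us check that in each row $\xi$ is admissible, with the stated $\chi$, $b$ and $f$. The line $r(s)$ meets $1-2s$ at $\frac{1+\zeta}3$ and meets $2s-1$ at $1-\zeta$. The values of $d-r$ at $\frac{1+\zeta}3$, $1-\zeta$ and $1$ are $\gamma_1-\gamma$, $\gamma_2-\gamma$ and $\gamma_3-\gamma$. Also $d(1)-1=\gamma_0-\gamma$. This settles the rows with $\xi=1$. The other rows go as follows.

- In $R_2$, the decreasing function $d(s)-(2s-1)$ vanishes at $\xi$. The conditions say that $\frac12\vee(1-\zeta)<\xi<1$, so $r(\xi)<2\xi-1$.
- In $R_4$, the decreasing function $d-r$ vanishes at $\xi$. The conditions say that $0\vee\frac{1+\zeta}3<\xi<1\wedge(1-\zeta)$, so $r(\xi)>|2\xi-1|$.
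- In $R_5$, $r(\xi)=1-2\xi>0$. The slope of $d-c$ is $\frac1\alpha-1$ before $1-\zeta$ and $\frac1\alpha-2$ after. In the three cases defining $\gamma_*$, its maximum on $[\xi,1]$ is therefore at $\xi$, $1\wedge(1-\zeta)$ and $1$ respectively, and equals $\gamma_*-\gamma<0$.
- In $\tilde R_4$, $r(\xi)=2\xi-1>0$, and the affine function $d-c$ is negative at $\xi$ and at $1$.

## 3 Main results

### 3.1 Statement of the results

For $z=(u,v)\in\Delta$ let
$$
Y(z)=b\,(X^{(2)}_u+X^{(1)}_v)-f(z).
$$
Define $\bar Y$ in the same way, with each $X_t$ replaced by $X_t\vee X_{t-}$ (and $X_{0-}=0$). Then $\bar Y$ is upper semicontinuous and $\bar Y\ge Y$.

**Theorem 3.1.** *Let $\xi$ be admissible. If $b>0$, fix a coupling at scale $N^\xi$. Almost surely, $\mathcal W:=\sup_\Delta Y$ is finite and equals $\max_\Delta\bar Y$, and the set $\mathcal M$ of maximizers of $\bar Y$ is compact. For every $\varepsilon>0$,*
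$$
N^{-\chi}\log Z_N^\omega\to\mathcal W,\qquad \mathbf P_N^\omega\big(\operatorname{dist}(N^{-\xi}\mathbf M_N,\mathcal M)\ge\varepsilon\big)\to0 . \tag{3.1}
$$
*These limits hold $\mathbb P$-a.s. if $b=0$, $\hat{\mathbb P}$-a.s. if $b>0$ and $\xi=1$, and in $\hat{\mathbb P}$-probability otherwise.*

**Proposition 3.2.** *If $\xi$ is admissible and $b>0$, then a.s. $\mathcal M$ is a single point $(\mathcal U,\mathcal V)$. In $R_2$, $R_3$ and $R_4$, a.s. this point is also the unique maximizer of $Y$, and $\mathcal W>0$.*

In the rows with $b=0$, the maximization is elementary. In $R_5$,
$$
\mathcal W=-\tfrac32(\pi\hat h)^{2/3},\qquad \mathcal M=\{|z|=\pi^{2/3}\hat h^{-1/3}\}.
$$
In $\tilde R_4$, $\tilde R_{4,5}$ and $\tilde R_5$, note that $\ell(z)\ge|z|$, with equality only on the axes. Hence $\mathcal M=\{(0,w),(w,0)\}$, where, respectively,
$$
(w,\mathcal W)=(|\hat h|,\tfrac12\hat h^2),\qquad(\tanh|\hat h|,\log\cosh\hat h),\qquad(1,|\hat h|). \tag{3.2}
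$$
In every row $0\notin\mathcal M$, so the range has size of order $N^\xi$.

**Theorem 3.3** (Degenerate regions). *The following hold $\mathbb P$-a.s. In $R_1$, $Z_N^\omega\to1$ and $\|\mathbf P_N^\omega-\mathbf P\|_{TV}\to0$, so the range has size of order $\sqrt N$. In $R_6$, $N^\zeta\log Z_N^\omega\to-2\hat h$ and $\mathbf P_N^\omega(|\mathcal R_N|=2)\to1$.*

**Proposition 3.4** (Straight trajectories). *In $\tilde R_4$, $\tilde R_{4,5}$ and $\tilde R_5$, fix $\varepsilon>0$ and let*
$$
\mathcal B^\pm=\Big\{\sup_{0\le t\le1}\big|N^{-\xi}S_{\lfloor tN\rfloor}\mp wt\big|\le\varepsilon\Big\}.
$$
*Then $\mathbf P_N^\omega(\mathcal B^+\cup\mathcal B^-)\to1$, $\mathbb P$-a.s.*

*Proof of Theorem 1.1.* Take $\gamma,\zeta\in\{0,+\infty\}$. Cases 1(a), 1(b) and 2 lie in $R_5$, $R_2$ and $R_3$, and follow from Theorem 3.1 and Proposition 3.2. Case 1(c) lies in $\tilde R_{4,5}$ and follows from Proposition 3.4 at $t=1$. ∎

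### 3.2 Some comments on the results

**Comment 1 (what is simplified).** The proof in [1] starts from three large deviation statements for the walk. It coarse-grains the partition function in each of $R_2$, $R_3$ and $R_4$, controls the oscillation of the environment on the cells, and repeats this to locate the endpoints. It uses Varadhan's lemma in $R_5$ and $\tilde R_4$. It discards large ranges by separate dyadic decompositions in five regions, with four subcases in $R_5$.

Here one non-asymptotic estimate, Proposition 4.1, replaces the large deviation statements. It holds for each interval individually, so there are no cells, no oscillation terms and no second limit. One inequality, (4.4), discards large ranges throughout the table.

**Comment 2 (earlier work).** The phase diagram and its variational problems are due to [1]. Three ingredients, all reproved here, also appear there: reflection for the covering probability, truncation for the maximal inequality, and the use of an independent increment for uniqueness.

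The closest result to Proposition 4.1 that we know is that of Bouchot [2], who derives sharp asymptotics for $\mathbf P(\mathcal R_N=[-x,y])$ in the folded regime from gambler's ruin formulas. Our estimate is cruder, but covers all intervals. Large deviations of the size of the range are studied in [8]. The sine eigenfunction is classical [7, Ch. XIV], as are last-exit decompositions. Steps 2 and 3 of Section 4.2 follow the usual hypo-convergence scheme [13, Ch. 7]. Maximizers of $\bar Y$ are the quasi-maximizers of [11], and the exclusion of a downward jump at the maximizer is in the spirit of [12].

**Comment 3 (scope).** The statements above contain Theorem 1.1 and the six region theorems (Theorems 3.2–3.7) of [1], with the same modes of convergence. They also give the free energies and straight trajectories of [1, Section 4]. The value $\log\sinh|\hat h|$ printed there should be $\log\cosh\hat h$, as in (3.2). We do not revisit the supplementary results of [1] on two-segment trajectories (with $\mathcal U\ne\mathcal V$), on the choice between $\mathcal B^+$ and $\mathcal B^-$, or on the event $|S_N|=N$.

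**Comment 4 (boundaries).** Let $\alpha>1$ and $\hat h>0$. Theorem 3.1 applies with $\xi=1-\zeta$ on the line between $R_2$ and $R_4$, with $\xi=\frac{1+\zeta}3$ between $R_4$ and $R_5$, and with $\xi=1$ on the boundary of $R_3$. This proves the limits announced in [1, Comment 3], with two amendments. The folding term has the constant $\pi^2$, as in (2.1). Between $R_3$ and $R_4$ one has $\chi=1-\zeta$ and $f(z)=\hat h|z|$ on $\{\ell\le1\}$.

### 3.3 Organisation of the proof and a useful lemma

Section 4 proves Theorem 3.1. Section 5 proves Theorem 3.3 and Proposition 3.4. The facts that involve only the environment, including Proposition 3.2 and the next lemma, are proved in Appendix A. Constants $C$ may change from line to line.

**Lemma 3.5.** *For $\rho>1/\alpha$ and real $n\ge1$, let*
$$
K_{n,\rho}=\sup_{x,y\ge0}\frac{|\Sigma_x^-+\Sigma_y^+|}{n^{1/\alpha}\,\big(1\vee\frac{x+y}n\big)^\rho}.
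$$
*Then $\mathbb P(K_{n,\rho}>t)\le Ct^{-\alpha}$ for all $t>0$, with $C$ independent of $n$ and $t$.*

We record a consequence. Suppose that $\varphi$ is continuous and $d<\varphi$ on a compact interval $T\subset[0,1]$. Then $\mathbb P$-a.s.
$$
\beta_N|\Sigma_x^-+\Sigma_y^+|=o(N^{\varphi(s)})\quad\text{uniformly over }x+y=N^s,\ s\in T. \tag{3.3}
$$
Indeed, choose $\eta>0$ with $d+2\eta\le\varphi$ on $T$. The left side is at most $\hat\beta K_{1,1/\alpha+\eta}N^{d(s)+\eta}$, and $K_{1,1/\alpha+\eta}$ is a.s. finite.

We use basic properties of Lévy processes [14] and the following standard facts.

- **(F1)** For $0\le k\le N$, $\mathbf P(S_N\ge k)\le e^{-N\kappa(k/N)}$. If $N-k$ is even, then $\mathbf P(S_N=k)\ge(N+1)^{-1}e^{-N\kappa(k/N)}$. See [9] and [4, Theorem 11.1.4].
- **(F2)** For a walk with independent steps in $[-1,1]$, the probability that $\max_{k\le N}(S_k-ES_k)\ge a$ is at most $e^{-a^2/(2N)}$, for $a>0$. See [9].
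- **(F3)** If $g_N\to g$ in the Skorokhod topology and $t_N\to t$, then the distance from $g_N(t_N)$ to $\{g(t),g(t-)\}$ tends to $0$. See [6, Proposition 3.6.5].

## 4 Proof of the main result

### 4.1 Reduction to a maximum

The possible values of $\mathbf M_N$ form the set
$$
G_N=\{(x,y)\in\mathbb Z_+^2:\ x+y\ge1,\ \ell(x,y)\le N\}.
$$
For $(x,y)\in G_N$ write $m=x+y$ and $\ell=\ell(x,y)$, and define
$$
H_N(x,y)=\beta_N(\Sigma_x^-+\Sigma_y^+)-h_N(m+1),\qquad J_N(x,y)=N\kappa\Big(\frac\ell N\Big)-N\log\cos\frac\pi{m+2}.
$$

**Proposition 4.1.** *There is a universal constant $C$ such that, for all $N\ge2$ and $(x,y)\in G_N$,*
$$
\big|\log\mathbf P(\mathcal R_N=[-x,y])+J_N(x,y)\big|\le C\log N .
$$

*Proof.* Let $I=[-x,y]$ and $\lambda=\cos\frac\pi{m+2}$. Write $J_N=J'+J''$, with $J'=N\kappa(\ell/N)$ and $J''=-N\log\lambda$.

*Staying in $I$.* The function $\phi(i)=\sin\frac{\pi(i+x+1)}{m+2}$ vanishes at $-x-1$ and $y+1$, and satisfies $\phi(i-1)+\phi(i+1)=2\lambda\phi(i)$. For the walk started at $i\in I$, this gives $\mathbf E_i[\phi(S_N);\mathcal R_N\subset I]=\lambda^N\phi(i)$. Since $1/N\le\phi\le1$ on $I$,
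$$
N^{-1}e^{-J''}\le\mathbf P_i(\mathcal R_N\subset I)\le Ne^{-J''}. \tag{4.1}
$$

*Covering $I$.* Let $\tau_k$ be the hitting time of $k$. By symmetry and the strong Markov property, the time needed to visit $-x$ and then $y$ has the law of $\tau_{2x+y}$. In the other order it has the law of $\tau_{x+2y}$. With the reflection principle, we get
$$
\mathbf P(S_N\ge\ell)\le\mathbf P(\mathcal R_N\supset I)\le2\mathbf P(\tau_\ell\le N)\le4\mathbf P(S_N\ge\ell).
$$
Now apply (F1). If $N-\ell$ is odd, use also $\mathbf P(S_N=\ell+1)\ge N^{-1}\mathbf P(S_N=\ell-1)$. This gives
$$
N^{-C}e^{-J'}\le\mathbf P(\mathcal R_N\supset I)\le4e^{-J'}. \tag{4.2}
$$

*Upper bound.* We have $J'\le4m^2/N$. Since $-\log\cos t\le t^2$ on $[0,\pi/3]$, we also have $J''\le\pi^2N/m^2$. Hence $J'\wedge J''\le2\pi$, and the smaller of the upper bounds in (4.1) and (4.2) is at most $4Ne^{2\pi-J_N}$.

*Lower bound.* Let $\sigma$ be the hitting time of $\{-x,y\}$. For fixed $j\ge0$, let $S^{(j)}$ be the walk obtained by deleting the steps $\sigma+1,\dots,\sigma+j$. By the strong Markov property, $S^{(j)}$ is a simple random walk.

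Suppose that $\mathcal R_N\supset I$. Let $\sigma'\le N$ be the hitting time of the other endpoint, and let $\sigma+j$ be the last visit to $S_\sigma$ before $\sigma'$. The walk stays in $I$ during $[0,\sigma]$ and during $[\sigma+j,\sigma']$. So $S^{(j)}$ has range exactly $I$ at time $\sigma'-j$. A union bound over $0\le j<N$ gives
$$
\mathbf P(\mathcal R_N\supset I)\le N\,\mathbf P(\mathcal R_k=I\text{ for some }k\le N).
$$
At the first such time $k$, require the walk to stay in $I$ for $N$ more steps. This shows that
$$
\mathbf P(\mathcal R_N=I)\ \ge\ \frac1N\,\mathbf P(\mathcal R_N\supset I)\,\min_{i\in I}\mathbf P_i(\mathcal R_N\subset I),
$$
and (4.1) and (4.2) finish the proof. ∎

The Gibbs weight of a path is $e^{H_N(\mathbf M_N)}$, and $G_N$ has at most $(N+1)^2$ elements. So for every nonempty $B\subset G_N$,
$$
\Big|\log\big(Z_N^\omega\,\mathbf P_N^\omega(\mathbf M_N\in B)\big)-\max_B\,(H_N-J_N)\Big|\le C\log N. \tag{4.3}
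$$
The constant depends neither on the environment nor on the parameters.

### 4.2 Convergence of the maximum: proof of Theorem 3.1

Put $n=N^\xi$ and $F_N(z)=N^{-\chi}(H_N-J_N)(nz)$ for $z\in G_N/n\subset\Delta$. Since $\chi>0$, the error in (4.3) is negligible, and it suffices to study the maxima of $F_N$.

If $\xi<1$, let $\theta\in\{1,2\}$ be the right slope of the convex function $c$ at $\xi$. If in addition $b>0$, then $d(\xi)=c(\xi)$, so admissibility gives $\theta>1/\alpha$. In that case we fix $\rho\in(1/\alpha,\theta)$ and an integer $L$. Steps 1–3 are then carried out pathwise along the random set
$$
\mathcal N_L=\{N:K_{n,\rho}\le L\},
$$
on the event that it is infinite. Step 4 removes this restriction. In the other cases $N$ runs through all integers.

**Step 1: large ranges.** Let $c_0=|\hat h|\wedge\frac14$. We claim that there is $A$ such that a.s., for large $N$,
$$
F_N(z)\le-\tfrac12c_0|z|\qquad\text{whenever }|z|\ge A. \tag{4.4}
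$$
For $\xi=1$ this is vacuous with $A=2$. Let $\xi<1$ and $|z|\ge1\vee8|\hat h|$, and write $m=n|z|=N^s$ with $s\in[\xi,1]$.

We have $J_N\ge\frac12N^{2s-1}$. If $\hat h<0$, then $\chi=2\xi-1$, and so $|h_N|(m+1)\le2|\hat h|N^\chi|z|\le\frac14N^{2s-1}$. For either sign of $\hat h$, it follows that
$$
h_N(m+1)+J_N\ \ge\ c_0N^{c(s)}\ \ge\ c_0N^\chi|z|^\theta .
$$
It remains to see that the disorder term is at most $\frac12c_0N^{c(s)}$. If $b=0$, then $d<c$ on $[\xi,1]$ and (3.3) applies. If $b>0$, the term is at most $\hat\beta LN^\chi|z|^\rho$, which suffices for large $|z|$ because $\rho<\theta$.

**Step 2: limits along sequences.** Call $z=(u,v)\in\Delta$ *regular* if $z\ne0$ and, in case $b>0$, $X^{(2)}$ is continuous at $u$ and $X^{(1)}$ is continuous at $v$. We claim that a.s., whenever $z_N\in G_N/n$ tends to $z$ along a subsequence,
$$
\limsup F_N(z_N)\le\bar Y(z),\qquad\text{and}\qquad F_N(z_N)\to Y(z)\ \text{ if $z$ is regular.} \tag{4.5}
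$$
If $b>0$, the disorder term is handled by (1.1) and (F3). If $b=0$, it tends to $0$ by (3.3), applied with $\varphi\equiv\chi$ on $[0,1\wedge(\xi+\eta)]$ for a small $\eta>0$.

The rest of $-F_N(z_N)$ is
$$
\hat hN^{r(\xi)-\chi}\Big(|z_N|+\frac1n\Big)+N^{1-\chi}\kappa\big(N^{\xi-1}\ell(z_N)\big)-N^{1-\chi}\log\cos\frac\pi{n|z_N|+2}.
$$
Both $\kappa(t)$ and $-\log\cos t$ are at least $t^2/2$, and are equivalent to $t^2/2$ at $0$. So this expression tends to $f(z)$ if $z\ne0$, and its lower limit is at least $f(0)$ if $z=0$. This proves (4.5).

**Step 3: conclusion.** For regular $z$, the point $\lfloor nz\rfloor/n$ lies in $G_N/n$ for large $N$. By Lemma A.1, every value $\bar Y(z)$ is a limit of values of $Y$ at regular points tending to $z$. With (4.5), this gives
$$
\liminf\,\max F_N\ \ge\ \sup\bar Y=\sup Y=\mathcal W.
$$
With (4.4), it also gives $\bar Y(z)\le-\frac12c_0|z|$ for $|z|>A$. Being upper semicontinuous, $\bar Y$ therefore attains its maximum on every nonempty closed set $D\subset\Delta$. In particular, $\mathcal W$ is finite and $\mathcal M$ is compact.

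Conversely, for each such $D$,
$$
\limsup\ \max_{D\cap(G_N/n)}F_N\ \le\ \max_D\bar Y .
$$
Indeed, if the left side is not $-\infty$, take maximizers $z_N$ along a subsequence that realizes it. They are bounded by (4.4), so (4.5) applies to a further subsequence.

Taking $D=\Delta$ and using (4.3), we obtain $N^{-\chi}\log Z_N^\omega\to\mathcal W$. Next take $D=\{z\in\Delta:\operatorname{dist}(z,\mathcal M)\ge\varepsilon\}$, which we may assume nonempty. Then
$$
\limsup N^{-\chi}\log\mathbf P_N^\omega(\mathbf M_N/n\in D)\le\max_D\bar Y-\mathcal W<0 .
$$
This proves the theorem when $b=0$ or $\xi=1$.

**Step 4: the case $b>0$, $\xi<1$.** By Lemma 3.5, $\hat{\mathbb P}(N\notin\mathcal N_L)\le CL^{-\alpha}$ for every $N$. By Fatou's lemma, a.s. some $\mathcal N_L$ is infinite, so the assertions on $\bar Y$ hold a.s.

Let $e_N$ be the absolute error in either limit of (3.1). We have shown that $e_N\mathbf 1_{\{N\in\mathcal N_L\}}\to0$ a.s. Hence $\limsup_N\hat{\mathbb P}(e_N>\delta)\le CL^{-\alpha}$ for every $\delta>0$. Let $L\to\infty$. ∎

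## 5 Proof of the remaining results

### 5.1 Regions $R_1$ and $R_6$: proof of Theorem 3.3

In $R_1$, the inequality $d(s)<(2s-1)\vee0$ holds at $s=0,\frac12,1$, and hence on $[0,1]$. Let $V=1+|\mathbf M_N|^2/N$. By (3.3) and $\zeta>\frac12$, a.s. there are numbers $\varepsilon_N\to0$ such that $|H_N(\mathbf M_N)|\le\varepsilon_NV$ for all paths.

By (F2), $\mathbf P(|\mathbf M_N|\ge t)\le2e^{-t^2/(8N)}$, so $\mathbf E[e^{V/16}]\le C$. Once $\varepsilon_N\le\frac1{16}$, convexity gives
$$
\mathbf E\big|e^{H_N(\mathbf M_N)}-1\big|\le\mathbf E\big[e^{\varepsilon_NV}-1\big]\le16\,\varepsilon_N\,\mathbf E[e^{V/16}]\to0 .
$$
Both claims for $R_1$ follow.

In $R_6$, the inequality $d<r$ holds at $0$ and $1$, and hence on $[0,1]$. By (3.3), a.s. $H_N(\mathbf M_N)=-(1+o(1))h_N|\mathcal R_N|$ uniformly over paths. Also $\mathbf P(|\mathcal R_N|=2)=2^{1-N}=e^{-o(h_N)}$. So the paths with two sites contribute $e^{-(2+o(1))h_N}$ to $Z_N^\omega$, and all others together contribute at most $e^{-(3+o(1))h_N}$. ∎

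### 5.2 The case $\hat h<0$: proof of Proposition 3.4

For an integer $1\le y\le N$, let $\Gamma(S)=\max_{k\le N}|S_k-ky/N|$. We first show that, for $a>0$,
$$
\mathbf P\big(M_N^+\ge y,\ \Gamma(S)>3a\big)\le4\exp\Big(-N\kappa\Big(\frac yN\Big)-\frac{a^2}{2N}\Big). \tag{5.1}
$$
Let $\mathbf Q$ be the law of the walk with i.i.d. $\pm1$ steps of mean $y/N$. On $\{S_N\ge y\}$, the density of its first $N$ steps with respect to $\mathbf P$ is at least $e^{N\kappa(y/N)}$. By (F2) under $\mathbf Q$, the probability $\mathbf P(S_N\ge y,\ \Gamma(S)>a)$ is at most half the right side of (5.1).

If $M_N^+\ge y>S_N$, reflect $S$ after $\tau_y$. This produces, injectively, a path $S'$ with $S'_N>y$. If $\Gamma(S')\le a$, then $0\le y-ky/N\le a$ for $\tau_y\le k\le N$, and therefore $\Gamma(S)\le3a$. So these paths account for at most the other half, and (5.1) follows.

Let $n=N^\xi$, $a=\varepsilon n/4$ and $0<\delta<\varepsilon/8$. Take $(x,y)\in G_N$ within $\delta n$ of $(0,wn)$. For large $N$, every path outside $\mathcal B^+$ has $\Gamma(S)>3a$. The measures $\mathbf P_N^\omega$ and $\mathbf P$ agree once conditioned on $\mathbf M_N$. By (5.1) and Proposition 4.1,
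$$
\mathbf P_N^\omega\big((\mathcal B^+)^c\mid\mathbf M_N=(x,y)\big)\le N^C\exp\Big(J_N(x,y)-N\kappa\Big(\frac yN\Big)-\frac{\varepsilon^2}{32}N^{2\xi-1}\Big).
$$
Since $\xi>\frac12$, the cosine term of $J_N$ is bounded. Also $0\le\ell(x,y)-y\le2\delta n$. Use $\kappa(t)\sim t^2/2$ if $\xi<1$, and the uniform continuity of $\kappa$ if $\xi=1$. For small $\delta$ and large $N$, we get
$$
J_N(x,y)-N\kappa(y/N)\le\tfrac{\varepsilon^2}{64}N^{2\xi-1}.
$$
So the conditional probability tends to $0$ uniformly in $(x,y)$. The same holds for $\mathcal B^-$ near $(wn,0)$. By Theorem 3.1, the polymer measure of these two neighborhoods together tends to $1$, $\mathbb P$-a.s. ∎

## Appendix A. Technical estimates

### A.1 Proof of Lemma 3.5

Assumption 1 and integration of the tails give a constant $C_1$ such that, for all $t>0$,
$$
\mathbb P(|\omega_0|>t)\le C_1t^{-\alpha},\qquad\big|\mathbb E[\omega_0;|\omega_0|\le t]\big|\le C_1t^{1-\alpha},\qquad\mathbb E[\omega_0^2;|\omega_0|\le t]\le C_1t^{2-\alpha}.
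$$
For $\alpha>1$, the middle bound uses $\mathbb E[\omega_0]=0$. We deduce that, for $L\ge1$,
$$
\mathbb P\Big(\max_{j\le L}|\Sigma_j^\pm|>t\Big)\le10\,C_1Lt^{-\alpha}.
$$
Indeed, we may assume that $4C_1Lt^{-\alpha}\le1$. There are at most $2L$ summands. Replacing those of modulus above $t$ by $0$ changes one of them with probability at most $2C_1Lt^{-\alpha}$. The truncated partial sums have means of modulus at most $t/2$, so Kolmogorov's inequality bounds the remaining probability by $8C_1Lt^{-\alpha}$.

If $K_{n,\rho}>t$, then $\max_{j\le2^kn}|\Sigma_j^\pm|>\frac12tn^{1/\alpha}2^{(k-1)\rho}$ for some sign and some $k\ge1$. Hence
$$
\mathbb P(K_{n,\rho}>t)\le Ct^{-\alpha}\sum_{k\ge1}2^{k(1-\alpha\rho)},
$$
and the series converges. ∎

### A.2 Approximation by regular points

**Lemma A.1.** *Almost surely, every $z\in\Delta$ is a limit of regular points $z_k$ with $Y(z_k)\to\bar Y(z)$.*

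*Proof.* For $b=0$ this is the continuity of $f$. Let $b>0$. If $\xi<1$ or $\ell(z)<1$, approach each coordinate $t$ through continuity times, from the side that realizes $X_t\vee X_{t-}$ (from the right if $t=0$).

Now let $\xi=1$ and $\ell(z)=1$. The function $\ell$ is strictly increasing in each variable. So each of the countably many jump times $u$ of $X^{(2)}$ determines at most one $v$ with $\ell(u,v)=1$. By independence, a.s. $X^{(1)}$ jumps at none of these times $v$. Also, a.s. neither process jumps at time $1$.

Hence some coordinate of $z$ is positive and is a continuity time of its process. Decreasing it slightly changes $\bar Y$ arbitrarily little and brings us back to the case $\ell<1$. ∎

### A.3 The maximizer: proof of Proposition 3.2

*Uniqueness.* Fix rationals $0<a<a'$. Let $W_-$ and $W_+$ be the suprema of $\bar Y$ over $\Delta\cap\{v<a\}$ and $\Delta\cap\{v>a'\}$. The increment $\Xi=X^{(1)}_{a'}-X^{(1)}_a$ has no atom and is independent of $(W_-,W_+-b\,\Xi)$. So $W_-$ and $W_+$ a.s. do not share a finite value. Thus all points of $\mathcal M$ have the same second coordinate. The same argument applies to the first.

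*Positivity.* By scaling, $\mathbb P(X_{1/k}>k^{-1/\alpha})=\mathbb P(X_1>1)>0$. By Blumenthal's zero–one law, a.s. $X_{1/k}>k^{-1/\alpha}$ for infinitely many $k$. In $R_2$, $R_3$ and $R_4$ we have $f(0,v)=o(v^{1/\alpha})$ as $v\downarrow0$. Hence $\mathcal W>0$.

*Attainment.* Since $Y\le\bar Y$, it remains to show that $Y=\bar Y$ at $(\mathcal U,\mathcal V)$. This means that neither coordinate is a time of downward jump. There are no such jumps unless $\alpha<2$ and $q>0$. In that case $\mathbb P(X_1<0)>0$, so, as above, a.s. $X_{1/k}<0$ infinitely often.

Fix a rational $\delta>0$ and write $X=X'+X''$, where $X''$ is the sum of the jumps below $-\delta$. The Lévy process $X'$ is independent of $X''$ and agrees with $X$ near $0$. For fixed $t>0$, it is a.s. continuous at $t$, and $(X'_t-X'_{t-1/k})_{k>1/t}$ has the law of $(X'_{1/k})_{k>1/t}$. Condition on $X''$, apply this at its jump times, and let $\delta\downarrow0$. We find that a.s., at every downward jump time $t$ of $X$,
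$$
X_{t-1/k}>X_{t-}\quad\text{for infinitely many }k .
$$
In $R_2$, $R_3$ and $R_4$, the function $f$ is nondecreasing in each coordinate, and decreasing a coordinate does not leave $\Delta$. If $\mathcal U$ or $\mathcal V$ were a downward jump time, decreasing it by a suitable $1/k$ would therefore strictly increase $\bar Y$. This contradicts maximality. ∎
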